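\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\St}{\mathop{\mathrm{St}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\Tor}{\mathop{\mathrm{Tor}}\nolimits}
\newcommand{\Lie}{\mathop{\mathrm{Lie}}\nolimits}
\newcommand{\gfd}{\mathop{\mathrm{gfd}}\nolimits}
\newcommand{\ch}{\mathop{\mathrm{ch}}\nolimits}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\U}{{\cal U}}
\newcommand{\K}{{\cal K}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\Sb}{\bar S}
\newcommand{\qed}{\unskip\nobreak\hfill\hbox{ $\Box$}}

\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theorembodyfont{\normalfont}
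\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Example}[subsection]{Example}
\newtheorem{Definition}[subsection]{Definition}

\begin{document}
\title{Every Donkin pair satisfies the pairing criterion.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\section{Summary}
Let $H$ be a semisimple subgroup of a semisimple group $G$ in characteristic
$p>0$. The pairing criterion of van der Kallen is a condition on Steinberg
modules, which says that the flag variety of $G$ has an $H$-canonical Frobenius
splitting. It implies that restriction to $H$ preserves good filtrations.
We prove the converse, for all $G$, $H$ and $p$. We also show that both
properties can be read off from the Lie algebra: they hold exactly when the
$H$-module $\Lambda^j\Lie(G)$ has good filtration dimension at most $j$ for
every $j$ (theorem \ref{main}). Then we give a uniform proof of the criterion
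for all pairs in Brundan's conjecture and for the fixed point groups of
Fargues and Scholze (theorem \ref{fixed}).

\section{Preliminaries}
We work over an algebraically closed field $k$ of characteristic $p>0$.
Our general reference is \cite{Jantzen}.
Throughout, $G$ is connected semisimple and $H$ is a closed connected
semisimple subgroup. (For reductive groups one passes to commutator subgroups,
which does not affect good filtrations.)
The inclusion lifts uniquely to a homomorphism $\tilde H\to\tilde G$ of simply
connected covers. The Steinberg modules $\St_H$, $\St_G$ are modules for these
covers, and we restrict along this homomorphism.
For the group under discussion, $T\subset B$ is a Borel pair, $U$ is the
unipotent radical of $B$, and the roots of $U$ are positive. The opposite
subgroups are $B^-$, $U^-$. A subscript $1$ on a group indicates its first
Frobenius kernel.

Modules are rational, and they are finite dimensional unless built from a
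universal enveloping algebra. A module is called \emph{good} if it has a
filtration by dual Weyl modules $\nabla(\lambda)$. By Donkin \cite{Donkin} and
Mathieu \cite{Mathieu}, a tensor product of good modules is good, and so is the
restriction of a good module to a Levi subgroup.

\begin{Definition}
The pair $(G,H)$ is a \emph{Donkin pair} if good $G$-modules are good as
$H$-modules. It satisfies the \emph{pairing criterion} if some $H$-module map
$\St_H^*\otimes\St_H\to\St_G^*\otimes\St_G$ is not killed by the evaluation
$\St_G^*\otimes\St_G\to k$.
\end{Definition}

The next result rests on Mathieu's theory of canonical splittings.

\begin{Theorem}[van der Kallen \cite{vdK}]\label{criterion}
The pairing criterion holds if and only if $G/B$ has an $H$-canonical Frobenius
splitting. If it holds, then $(G,H)$ is a Donkin pair, and every smooth
projective $G$-variety with a $G$-canonical splitting has an $H$-canonical
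splitting.
\end{Theorem}

\begin{Remark}\label{history}
Brundan \cite{Brundan} conjectured that the centralizer of a graph
automorphism, or of an involution when $p>2$, yields a Donkin pair, and he
proved many cases. The proof was completed in \cite{vdK}. There the pairing
criterion is obtained for diagonal subgroups, for Levi subgroups and for
certain graph involutions, notably for the pair $E_6$, $F_4$. The outstanding
involutions of exceptional groups are treated one at a time by another method,
with computer help, and the paper ends by asking for a case-free proof based
on the criterion.

More Donkin pairs have been found since. Hague and McNinch \cite{HM} treat many
optimal $SL_2$-subgroups and subsystem subgroups. Fargues and Scholze
\cite[\S VIII.5]{FS} treat, without cases, the fixed points of a finite solvable
group of order prime to $p$. Achar and Hardesty \cite{AH} treat the reductive
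parts of nilpotent centralizers in good characteristic. These proofs do not
produce a splitting, and in \cite[Remark 1.3]{AH} the pairing criterion is left
open for the groups considered there.
\end{Remark}

In the rest of this section and in the next one, $H$ is simply connected.
For other semisimple groups the definitions are to be applied to the simply
connected cover. Write $\St=\St_H$, and let $M^{(1)}$ be the Frobenius twist of
$M$. The higher Steinberg modules are given by $\St_0=k$ and
$\St_{r+1}=\St\otimes\St_r^{(1)}$.

If $C$ is a complex, $C_i$ is its term in homological degree $i$. The complex
$M[j]$ has the module $M$ in homological degree $j$. We define the good
filtration dimension of a bounded complex by means of hypercohomology:
$$\gfd C=\gfd_HC=\sup\{\,i\mid H^i(H,C\otimes N)\neq0
\mbox{ for some good module }N\,\}.$$
It depends only on the class of $C$ in the derived category. For a nonzero
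module $M$ it is finite, and it is the least length $d$ of a resolution
$0\to M\to N^0\to\cdots\to N^d\to0$ by good modules \cite[\S3]{FP}.
So restriction in a Donkin pair does not increase the good filtration dimension
of a module.

\begin{Lemma}\label{gfd}
Let $C$ be a bounded complex and $M$ a module.
\begin{enumerate}
\item We have $\gfd C[1]=\gfd C-1$, and $\gfd C\leq\max(\gfd C',\gfd C'')$ for an
exact triangle $C'\to C\to C''$. In particular $\gfd C$ is bounded by
$\max_i(\gfd C_i-i)$ and also by $\max_i(\gfd H_i(C)-i)$.
\item $\gfd(C\otimes M)\leq\gfd C+\gfd M$.
\item $\St\otimes\Hom_{H_1}(\St,M)$ is a direct summand of $M$, and
$\gfd(\St\otimes M^{(1)})=\gfd M$.
\item $\St_r\otimes M$ is good for large $r$.
\end{enumerate}
\end{Lemma}

\paragraph{Proof}
Part 1 follows from long exact sequences. For part 2 resolve $M$ by good
modules. The functor $M\mapsto\St\otimes M^{(1)}$ is an equivalence onto a
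sum of blocks, and it sends $\nabla(\lambda)$ to $\nabla((p-1)\rho+p\lambda)$
\cite[II 3.19, 10.5]{Jantzen}. This gives part 3. Part 4 follows from the tensor
identity and Kempf vanishing, as soon as $(p^r-1)\rho+\beta$ is dominant for all
weights $\beta$ of $M$.
\qed\vskip\baselineskip

Put $\sigma(C)=\gfd(\St\otimes C)$. Part 1 of the lemma holds for $\sigma$ too.
The self dual module $\St$ is a direct summand of $\St^{\otimes3}$. So for
modules $M$, $M'$ we have
\begin{equation}\label{sigma}
\sigma(M)\leq\gfd M,\quad\sigma(M^{(1)})=\gfd M,\quad
\sigma(M\otimes M')\leq\sigma(M)+\sigma(M').
\end{equation}
These rules and lemma \ref{gfd} will often be used without mention.

\section{Moderate modules}

\begin{Definition}
An $H$-module $W$ is \emph{moderate} if $\gfd\Lambda^jW\leq j$ for all $j\geq0$.
\end{Definition}

Let $\Sb(W)=\bigoplus_n\Sb^n$ be the quotient of the symmetric algebra $S(W)$ by
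the ideal generated by the $w^p$ with $w\in W$. We abbreviate $\Lambda^iW$ to
$\Lambda^i$. For each $n$ there are two complexes with terms
$\Sb^{n-i}\otimes\Lambda^i$. The Koszul complex $\Kos_n$ has this term in
homological degree $i$, and the de Rham complex $\DR_n$ has it in homological
degree $-i$. Both are exact when $p$ does not divide $n$, and in the derived
category
\begin{equation}\label{cartier}
\Kos_{pj}\cong(\Lambda^j)^{(1)}[j],\qquad\DR_{pj}\cong(\Lambda^j)^{(1)}[-j].
\end{equation}
Indeed $\bigoplus_n\Kos_n$ computes $\Tor^{S(W)}(\Sb(W),k)$, which may also be
computed from the Koszul resolution $S(W)\otimes\Lambda^\bullet(W^{(1)})$ of
$\Sb(W)$. The claim on $\DR_n$ is the Cartier isomorphism, induced by
$w\mapsto w^{p-1}dw$. That this map is bijective is checked in one variable
and follows in general from the K\"unneth formula.

\begin{Remark}
Playing the Koszul complex against the de Rham complex is a familiar device in
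functor cohomology \cite{FLS}. Koszul complexes were combined with Steinberg
modules by Hashimoto \cite{Hashimoto}, in order to split the Frobenius map of a
symmetric algebra with good filtration. We will not assume that a symmetric
algebra is good.
\end{Remark}

The following lemma is our tool for showing that a module is moderate.

\begin{Lemma}\label{descent}
Suppose that for each $j$ the object $\St\otimes(\Lambda^jW)^{(1)}[j]$ is a
direct summand, in the derived category, of a bounded complex $C$ with terms
$C_i=\St\otimes A_i\otimes\Lambda^iW$, where each $\St\otimes A_i$ is good.
Then $W$ is moderate.
\end{Lemma}

\paragraph{Proof}
We show by descending induction on $r\geq0$ that
$\gfd(\St_r\otimes\Lambda^j)\leq j$ for all $j$. This is true for large $r$.
Assume it for $r+1$. Then $\sigma(\St_r^{(1)}\otimes\Lambda^i)\leq i$, so
$\sigma(\St_r^{(1)}\otimes A_i\otimes\Lambda^i)\leq i$ for all $i$.
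Therefore $\gfd(\St_r^{(1)}\otimes C)\leq0$. Passing to the direct summand we find
$$\gfd(\St_r\otimes\Lambda^j)=
\sigma(\St_r^{(1)}\otimes(\Lambda^j)^{(1)})\leq j.$$
The case $r=0$ is the lemma.
\qed

\begin{Lemma}\label{degree one}
Let $W$ be moderate. Then $\langle\beta,\alpha^\vee\rangle<2p$ for every weight
$\beta$ of $W$ and every root $\alpha$. Moreover $\St\otimes W$ is good.
\end{Lemma}

\paragraph{Proof}
Assume $W\neq0$ and put $d=\gfd W^{(1)}$, $s=\gfd\Sb^p$.
For $0<i\leq p$ the module $\Sb^{p-i}$ is a direct summand of
$W^{\otimes(p-i)}$, so $\gfd(\Sb^{p-i}\otimes\Lambda^i)\leq p$.
From $\Kos_p\cong W^{(1)}[1]$ we thus get $s\leq\max(d-1,p)$.
From $\DR_p\cong W^{(1)}[-1]$ we get $d+1\leq\max(s,2p)$.
Together these give $d<2p$.

Now restrict to the $SL_2$ of a root $\alpha$. It is the commutator subgroup of
a Levi subgroup, so $\gfd_{SL_2}W^{(1)}<2p$. In this paragraph weights are
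integers and $B^-$, $U^-$ lie in $SL_2$. Let $m$ be the largest weight of $W$.
The cohomology of $U^-_1$ has dimension one in each degree, with weight $2ip$ in
degree $2i$ and weight $2ip+2$ in degree $2i+1$. Put $\mu=0$ if $m$ is even and
$\mu=p-2$ if $m$ is odd. Then $H^b(B^-_1,k_\mu)$ is either zero or $k_{pb}$, and it
is nonzero for $b=m$. So in the Hochschild--Serre spectral sequence for
$H^*(B^-,W^{(1)}\otimes k_\mu)$ the term $E_2^{a,b}$ is either zero or
$H^a(B^-,W\otimes k_b)$. As $H^a(B^-,k_\nu)=0$ for $\nu>-2a$
\cite[II 4.10]{Jantzen}, this term vanishes when $2a+b>m$. The term
$E_2^{0,m}=(W\otimes k_m)^{B^-}$ is nonzero, and it survives. Hence
$$H^m(SL_2,W^{(1)}\otimes\nabla(\mu))=H^m(B^-,W^{(1)}\otimes k_\mu)\neq0.$$
So $m<2p$, which is the first claim.

To deduce the second claim we adapt the argument of Bendel, Nakano, Pillen and
Sobaje \cite[Proposition 4.3.1]{BNPS}. A good module has a finite left
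resolution by tilting modules \cite{Ringel}. So it suffices to show that
$H^i(H,W\otimes\St\otimes N)=0$ for $i>0$ and $N$ tilting. The tilting module
$\St\otimes N$ is projective over $H_1$, so it is a sum of indecomposable tilting
modules $T((p-1)\rho+\nu)$ with $\nu$ dominant \cite[II E.8]{Jantzen}.
Write $\nu=\nu_0+p\nu_1$ with $\nu_0$ restricted. Then $T((p-1)\rho+\nu)$ is a
direct summand of the tilting module
$\St\otimes T(\nu_0)\otimes T(\nu_1)^{(1)}$. We have
$$H^i(H,W\otimes\St\otimes T(\nu_0)\otimes T(\nu_1)^{(1)})=
H^i(H,Y\otimes T(\nu_1)),$$
where $Y^{(1)}=\Hom_{H_1}(\St,T(\nu_0)\otimes W)$. It remains to see that $Y$ is
good. Let $\gamma$ be a weight of $Y$ and let $\alpha_0^\vee$ be the highest
coroot of a simple factor. As $\St\otimes Y^{(1)}$ lies in $T(\nu_0)\otimes W$,
$$\langle(p-1)\rho+p\gamma,\alpha_0^\vee\rangle<
\langle\nu_0,\alpha_0^\vee\rangle+2p\leq
\langle(p-1)\rho,\alpha_0^\vee\rangle+2p.$$
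So $\langle\gamma,\alpha_0^\vee\rangle\leq1$. Thus a dominant weight of $Y$ is
minuscule or zero on each simple factor, and the composition factors of $Y$ are
dual Weyl modules.
\qed

\begin{Proposition}\label{truncated}
A module $W$ is moderate if and only if $\St\otimes\Sb(W)$ is good.
In that case $\sigma(\Lambda^nW)\leq n-1$ for all $n\geq1$.
\end{Proposition}

\paragraph{Proof}
If $\St\otimes\Sb(W)$ is good, then lemma \ref{descent} applies with
$C=\St\otimes\Kos_{pj}$.

Now let $W$ be moderate. We prove by induction on $n\geq1$ that
$\sigma(\Sb^n)\leq0$ and $\sigma(\Lambda^n)\leq n-1$. The case $n=1$ is lemma
\ref{degree one}. Let $n\geq2$. By the inductive hypothesis
$$\sigma(\Sb^{n-i}\otimes\Lambda^i)\leq i-1\qquad\mbox{for }0<i<n.$$
By (\ref{sigma}) and (\ref{cartier}) we have $\sigma(\Kos_n)\leq0$ and
$\sigma(\DR_n)\leq2n/p\leq2n-2$. The subcomplex $\Sb^n$ of $\Kos_n$ therefore
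satisfies
\begin{equation}\label{step}
\sigma(\Sb^n)\leq\max(0,\,\sigma(\Lambda^n)-n+1).
\end{equation}
As $\sigma(\Lambda^n)\leq n$, this shows $\sigma(\Sb^n)\leq1$. So the quotient of
$\DR_n$ by its subcomplex $\Lambda^n[-n]$ has $\sigma\leq2n-3$. It follows that
$\sigma(\Lambda^n)+n\leq2n-2$. In particular $\sigma(\Lambda^n)\leq n-1$, and now
(\ref{step}) gives $\sigma(\Sb^n)\leq0$.
\qed

\begin{Lemma}\label{closure}
\begin{enumerate}
\item Trivial modules are moderate, and so are duals of moderate modules.
\item If two terms of an exact sequence $0\to W'\to W\to W''\to0$ are moderate,
then so is the third.
\item If $W^{(1)}$ is moderate, then so is $W$.
\end{enumerate}
\end{Lemma}

\paragraph{Proof}
The case of trivial modules is clear. Differentiation gives a perfect pairing
between $\Sb(W^*)$ and $\Sb(W)$. Multiplication gives a perfect pairing of
$\Sb(W)$ with itself, with values in its top degree, which is a trivial module.
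So $\Sb(W^*)\cong\Sb(W)$, and part 1 follows from the proposition.

The module $\Lambda^jW$ has a filtration with layers
$\Lambda^aW'\otimes\Lambda^{j-a}W''$. So $W$ is moderate if $W'$ and $W''$ are.
Suppose $W'$ and $W$ are moderate. The kernel of $\Lambda^jW\to\Lambda^jW''$
involves only the layers with $a>0$, so $\gfd\Lambda^jW''\leq j$ follows by
induction on $j$. The last case of part 2 is dual to this one.
Part 3 holds because $\gfd M=\sigma(M^{(1)})\leq\gfd M^{(1)}$.
\qed

\section{The Lie algebra}\label{lie}
In this section $G$ is simply connected, $\g=\Lie(G)$ and $\St=\St_G$.
Let $\n$ be a $G$-stable restricted Lie subalgebra of $\g$. (Theorem \ref{main}
needs only $\n=\g$.) Let $\U$ be the universal enveloping algebra of $\n$ and
$u=u(\n)$ the restricted one. On both we use the adjoint action of $G$.
Let $A$ be the image of $u$ in $\End(\St)$. If $\n=\g$, then $A=\End(\St)$.

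\begin{Lemma}\label{block}
The map $u\to A$ is the projection onto a block of $u$, so that $u=A\times u'$
as algebras with $G$-action. The module $\St\otimes A$ is good.
\end{Lemma}

\paragraph{Proof}
The module $\St$ is projective over $u(\g)$, hence over $u$. Its $u$-socle is
$G$-stable, so it is also semisimple over $u$. As $u$ is self injective, the
block of a simple projective module is a matrix algebra. So $A$ is a product of
such blocks. The connected group $G$ fixes the central idempotents of $u$, and
by Schur's lemma $A$ must be a single block.

We now have $\End(\St)=A\otimes A'$, with $A'$ the centralizer of $A$.
The unit and the action of $A'$ make $\St$ a direct summand of the $G$-module
$\St\otimes A'$. So $\St\otimes A$ is a direct summand of the good module
$\St\otimes\End(\St)$.
\qed\vskip\baselineskip

View $\St^*$ as a right $\U$-module. Tensoring it with the standard bimodule
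resolution $\U\otimes\Lambda^\bullet\n\otimes\U$ of $\U$, we get a $G$-equivariant
resolution of $\St^*$ by free right $\U$-modules
$$P_i=\St^*\otimes\Lambda^i\n\otimes\U.$$
The next lemma uses the $p$-centre to compare $\U$ with $u$, as is done for
cohomology in \cite{FP2}. What matters for us is that the outcome is a direct sum
in the derived category of $G$-modules.

\begin{Lemma}\label{formal}
In the derived category of rational $G$-modules,
$$P\otimes_\U A\cong\bigoplus_j\St^*\otimes(\Lambda^j\n)^{(1)}[j].$$
\end{Lemma}

\paragraph{Proof}
The central elements $x^p-x^{[p]}$, with $x\in\n$, span a copy of the $G$-module
$\n^{(1)}$ in $\U$. They generate a polynomial ring over which $\U$ is free.
So the Koszul complex $Q=\U\otimes\Lambda^\bullet(\n^{(1)})$ is a $G$-equivariant
resolution of $u$ by $\U$-bimodules that are free as left modules.
We get quasi-isomorphisms
$$P\otimes_\U u\longleftarrow P\otimes_\U Q\longrightarrow
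\St^*\otimes_\U Q=\St^*\otimes\Lambda^\bullet(\n^{(1)}),$$
which commute with $G$ and with the right action of $\U$. The last complex has
zero differential, because the $x^p-x^{[p]}$ kill $\St^*$.
It remains to see that the summand $P\otimes_\U u'$ of $P\otimes_\U u$ is exact.
As a right $u$-module, the homology of $P\otimes_\U u$ is a sum of copies of
$\St^*$. So it is killed by the unit of $u'$, as required.
\qed

\begin{Proposition}\label{adjoint}
The $G$-module $\g$ is moderate, and so are all its subquotients.
\end{Proposition}

\paragraph{Proof}
The complex $P\otimes_\U A$ has terms $\St^*\otimes\Lambda^i\n\otimes A$. By lemmas
\ref{block}, \ref{formal} and \ref{descent}, each $G$-stable restricted
subalgebra $\n$ is moderate. This includes $\g$.

An arbitrary $G$-submodule $V$ of $\g$ is an ideal, spanned by root vectors and
by elements of $\Lie(T)$. The restricted subalgebra $\n$ that it generates is
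$G$-stable. Root vectors have zero $p$-th power, so $\n\subset V+\Lie(T)$ and
$\n/V$ is a trivial module. By lemma \ref{closure}, $V$ is moderate, and so is a
quotient of two such submodules.
\qed

\begin{Lemma}\label{complex}
Put $E=\St^*\otimes\St$. There is a complex $\K$ of $G$-modules with
$$\K_i=E\otimes\Lambda^i\g,\qquad H_j(\K)\cong(\Lambda^j\g)^{(1)},$$
for which $E=\K_0\to H_0(\K)\cong k$ is the evaluation map.
\end{Lemma}

\paragraph{Proof}
Take $\n=\g$ and $\K=P\otimes_\U\St$. This is the Chevalley--Eilenberg complex for
the homology of $\g$ with coefficients in $E$. So $\g$, and hence $G_1$, acts
trivially on $H_j(\K)$. As $A=\St\otimes\St^*$, we have
$P\otimes_\U A=\K\otimes\St^*$. Lemma \ref{formal} gives
$H_j(\K)\otimes\St^*\cong\St^*\otimes(\Lambda^j\g)^{(1)}$, and we apply
$\Hom_{G_1}(\St^*,-)$ to both sides. The evaluation map factors through the one
dimensional space $H_0(\K)=\St^*\otimes_\U\St$.
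\qed

\section{Donkin pairs and pairings}
We return to an arbitrary connected semisimple group $G$ and a closed connected
semisimple subgroup $H$. Put $\g=\Lie(G)$.

\begin{Theorem}\label{main}
In every characteristic $p>0$ the following are equivalent.
\begin{enumerate}
\item $(G,H)$ is a Donkin pair.
\item $\gfd_H\Lambda^j\g\leq j$ for all $j$.
\item $\St_H\otimes\Sb(\g)$ has a good filtration.
\item $(G,H)$ satisfies the pairing criterion.
\item $G/B$ has an $H$-canonical Frobenius splitting.
\end{enumerate}
\end{Theorem}

\paragraph{Proof}
By theorem \ref{criterion}, 4 and 5 are equivalent and imply 1. By proposition
\ref{truncated}, 2 and 3 are equivalent.

The kernel and the cokernel of $\Lie(\tilde G)\to\g$ are trivial modules. By lemma
\ref{closure}, one of these two Lie algebras is moderate if and only if the other
is, both for $G$ and for $H$. So $\g$ is a moderate $G$-module by proposition
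\ref{adjoint}. If 1 holds, then
$\gfd_H\Lambda^j\g\leq\gfd_G\Lambda^j\g\leq j$, which is 2.

We are left with showing that 2 implies 4. For this we replace $H\subset G$ with
$\tilde H\to\tilde G$ and $\g$ with $\Lie(\tilde G)$, which is still moderate for
$H$. Let $E=\St_G^*\otimes\St_G$ and $\K$ be as in lemma \ref{complex}, and let
$\sigma$ refer to $H$.

By lemma \ref{block}, $E$ is a direct summand of the $G$-module $u(\g)$.
The Poincar\'e--Birkhoff--Witt filtration of $u(\g)$ has associated graded module
$\Sb(\g)$. So proposition \ref{truncated} gives $\sigma(E)\leq0$, and then
$\sigma(\K_i)\leq i-1$ for $i\geq1$. Hence the quotient of $\K$ by the subcomplex
$E=\K_0$ satisfies
$$\sigma(\K/E)\leq-1.$$
Let $\K'$ be the kernel of the map of complexes $\K\to H_0(\K)=k$. Its homology
is $(\Lambda^j\g)^{(1)}$ in degree $j\geq1$ and zero elsewhere. As
$\sigma((\Lambda^j\g)^{(1)})=\gfd_H\Lambda^j\g\leq j$, we get
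$$\sigma(\K')\leq0.$$
Put $F=\St_H^*\otimes\St_H$. By these two inequalities,
$H^0(H,F\otimes(\K/E))$ and $H^1(H,F\otimes\K')$ vanish. So both maps in
$$H^0(H,F\otimes E)\longrightarrow H^0(H,F\otimes\K)\longrightarrow H^0(H,F)$$
are surjective. Since $F$ is self dual, their composite is the map
$\Hom_H(F,E)\to\Hom_H(F,k)$ induced by evaluation. Its target is nonzero, and 4
follows.
\qed

\begin{Corollary}
Let $(G,H)$ be a Donkin pair. Then every smooth projective $G$-variety with a
$G$-canonical splitting has an $H$-canonical splitting. Moreover every good
$\tilde G$-module is good for $\tilde H$.
\end{Corollary}

\paragraph{Proof}
Apply theorem \ref{criterion}. For the second claim note that the pairing
criterion depends only on $\tilde H\to\tilde G$.
\qed

\begin{Example}
The Donkin pairs of remark \ref{history} all satisfy the pairing criterion,
after passing to commutator subgroups. With \cite[Theorem 1.1]{AH} this settles
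the problem raised in \cite[Remark 1.3]{AH}.
\end{Example}

Here are two illustrations of condition 2.

\begin{Corollary}
If all symmetric powers $S^i(\g^*)$ are good $H$-modules, then $(G,H)$ is a Donkin
pair. The converse holds if $p$ is very good for $G$.
\end{Corollary}

\paragraph{Proof}
Put $W=\g^*$. The exact sequences
$$0\to\Lambda^jW\to\Lambda^{j-1}W\otimes S^1W\to\cdots\to S^jW\to0$$
show by induction on $j$ that $W$ is moderate. So $\g$ is moderate by lemma
\ref{closure}. In very good characteristic the $S^i(\g^*)$ are good $G$-modules
\cite[4.4]{AJ}, whence the converse.
\qed

\begin{Example}\label{A1}
Let $H$ have type $A_1$, with root $\alpha$. Then the conditions of theorem
\ref{main} hold if and only if $\langle\beta,\alpha^\vee\rangle<2p$ for all weights
$\beta$ of the $H$-module $\g$. Seitz \cite{Seitz} calls $H$ good when these
numbers are at most $2p-2$; compare also \cite{HM}.

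Necessity is lemma \ref{degree one}. For sufficiency, view weights as integers.
By the linkage principle, a composition factor $L(n')$ of $\nabla(n)/L(n)$ has
$\lfloor n'/p\rfloor<\lfloor n/p\rfloor$. So $\gfd L(n)\leq\lfloor n/p\rfloor$ by
induction. Therefore the divided powers satisfy $\gfd D^i\g\leq2i-1$ for
$i\geq1$. The Koszul resolution
$$0\to D^j\g\to\cdots\to D^2\g\otimes\Lambda^{j-2}\g\to
\g\otimes\Lambda^{j-1}\g\to\Lambda^j\g\to0$$
has $D^i\g\otimes\Lambda^{j-i}\g$ in degree $i-1$. By induction on $j$ we get
$\gfd\Lambda^j\g\leq\max_i\,((2i-1)+(j-i)-(i-1))=j$.
\end{Example}

\section{Fixed point groups}
By theorem \ref{main} and \cite{vdK}, the pairs in Brundan's conjecture satisfy
the pairing criterion. We now prove this without using the known cases of the
conjecture. For automorphisms of order prime to $p$ it comes down to counting
dimensions. Let $N$ be the number of positive roots of $H$, so that
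$\dim\St_H=p^N$.

\begin{Proposition}\label{dimension}
Suppose that the $\tilde H$-module $\St_G$ has a direct summand $M$ whose dimension
is not divisible by $p^{N+1}$. Then $(G,H)$ satisfies the pairing criterion.
\end{Proposition}

\paragraph{Proof}
Write $H$ for $\tilde H$, and let $T$, $U$, $\rho$ refer to this group. As $U_1$
embeds in $\tilde G_1$, the module $M$ is injective over $U_1$, hence over $U_1T$.
The indecomposable injective $U_1T$-modules are the $\St_H\otimes k_\mu$. So there
is $q\in{\mathbb Z}[X(T)]$ with
$$\ch M=q\ch\St_H,\qquad\ch M^{U_1}=q\,e^{(p-1)\rho}.$$
It is invariant under the Weyl group, and the sum $q(1)=p^{-N}\dim M$ of its
coefficients is prime to $p$.

For $f\in{\mathbb Z}[X(T)]$ let $c(f)$ be the sum of the coefficients of $f$ at the
weights in $pX(T)$. As $\St_H$ is the baby Verma module of highest weight
$(p-1)\rho$, the space
$$\Hom_{H_1}(\St_H,M)=\Hom_{T_1}(k_{(p-1)\rho},M^{U_1})$$
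has dimension $c(q)$. In the same way $\Hom_{H_1}(\St_H,M\otimes V)$ has dimension
$c(q\ch V)$ for every $H$-module $V$.

Modulo $p$ the element $q^p$ is supported on $pX(T)$, so
$c(q^p)\equiv q(1)^p\not\equiv0$. Now $q^{p-1}$ is an integral linear combination of
characters of modules. Hence there is a module $V$ for which
$Y^{(1)}=\Hom_{H_1}(\St_H,M\otimes V)$ has dimension prime to $p$. Then $k$ is a
direct summand of $Y\otimes Y^*$, while $\St_H\otimes Y^{(1)}$ is a direct summand
of $M\otimes V$. So $\St_H$ is a direct summand of $\St_G\otimes V'$, with
$V'=V\otimes Y^{*(1)}$.

Consider the natural map $\St_G^*\otimes\St_G\otimes Z\to Z$ given by evaluation.
It splits for $Z=\St_G$, hence for $Z=\St_G\otimes V'$, hence for the direct summand
$Z=\St_H$. By adjunction a splitting gives a map
$\St_H^*\otimes\St_H\to\St_G^*\otimes\St_G$ that is compatible with the two
evaluations.
\qed\vskip\baselineskip

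We recall two facts due to Steinberg on an automorphism $\theta$ of a connected
reductive group $R$. If $\theta$ has finite order prime to $p$, then it stabilizes
a Borel pair \cite[7.5]{Steinberg}. If it stabilizes a Borel pair $T\subset B$,
then $(R^\theta)^\circ$ is reductive, with Borel pair
$(T^\theta)^\circ\subset(B^\theta)^\circ$ (\cite[\S\S8--9]{Steinberg},
\cite[1.8]{DM}).

\begin{Proposition}\label{prime}
Let $\theta$ be an automorphism of $G$ of prime order $\ell$ that stabilizes a Borel
pair $T\subset B$. Let $H$ be the commutator subgroup of $(G^\theta)^\circ$.
Then $(G,H)$ satisfies the pairing criterion.
\end{Proposition}

\paragraph{Proof}
The automorphism lifts uniquely to $\tilde G$, and the lift fixes the image of
$\tilde H$, by uniqueness of $\tilde H\to\tilde G$. That image is then the
commutator subgroup of $(\tilde G^\theta)^\circ$. So we may assume that $G$ is
simply connected.

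First let $\ell\neq p$. Let $v$ be a highest weight vector of $\St_G$. There is a
unique linear automorphism $\Theta$ of $\St_G$ with $\Theta v=v$ and
$\Theta(gx)=\theta(g)\Theta(x)$. It satisfies $\Theta^\ell=1$ and commutes with
$H$. So $\St_G$ is the direct sum of the eigenspaces $M_\zeta$ of $\Theta$, as an
$H$-module. Let $\zeta_1,\ldots,\zeta_n$ be the eigenvalues of $\theta$ on
$\Lie(U^-)$. Exactly $N$ of them equal $1$, because
$\Lie(U^-)^\theta=\Lie((U^-)^\theta)$ by \cite[9.1]{Borel}, and the identity
component of $(U^-)^\theta$ is a maximal unipotent subgroup of $H$.

The module $\St_G$ is free on $v$ over the restricted enveloping algebra of
$\Lie(U^-)$. So the eigenvalues of $\Theta$, with multiplicity, are the products
$\prod_i\zeta_i^{a_i}$ with $0\leq a_i<p$. Identify the groups of $\ell$-th roots of
unity in $k$ and in $\mathbb C$. In the ring of algebraic integers we obtain
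$$\sum_\zeta\zeta\dim M_\zeta=\prod_i(1+\zeta_i+\cdots+\zeta_i^{p-1})
=p^N\prod_{\zeta_i\neq1}\frac{1-\zeta_i^p}{1-\zeta_i}.$$
The last product is a unit. So some $\dim M_\zeta$ is not divisible by $p^{N+1}$, and
proposition \ref{dimension} applies.

Next let $\ell=p$. By theorem \ref{main} and lemma \ref{closure} it suffices to show
that every composition factor of the $H$-module $\g$ is moderate. The operator
$\theta-1$ on $\g$ is nilpotent and commutes with $H$, and $(\theta-1)^i$ embeds
$\ker(\theta-1)^{i+1}/\ker(\theta-1)^i$ in $\g^\theta$. So we need only look at
$\g^\theta$. It contains $\h=\Lie(H)$, which has the same composition factors as
$\Lie(\tilde H)$. These are moderate by proposition \ref{adjoint}. This leaves
$\g^\theta/\h$.

As $k$ has no $p$-th root of unity other than $1$, we may parametrize the root
subgroups so that $\theta(x_\alpha(t))=x_{\theta\alpha}(t)$. Let $e_\alpha$ be the
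corresponding root vectors. Then $\g^\theta$ is spanned by $\Lie(T)^\theta$ and the
vectors $e_O=\sum_{\alpha\in O}e_\alpha$, where $O$ runs over the $\theta$-orbits of
roots. If the root subgroups of $O$ commute, then
$t\mapsto\prod_{\alpha\in O}x_\alpha(t)$ is a one parameter subgroup of $H$, and
$e_O\in\h$. Suppose they do not commute. Then $\theta$ acts nontrivially on a
connected component of the Dynkin diagram. The roots in an orbit of triality are
orthogonal, so $p=2$. Thus $O=\{\alpha,\theta\alpha\}$ and $\alpha+\theta\alpha$ is a
root. Its root subgroup lies in $H$. So twice the weight of $e_O$ is a root of $H$.

Hence, if $L(\lambda)$ is a nontrivial composition factor of $\g^\theta/\h$, then
$p=2$ and $2\lambda$ is a dominant root of $H$. A root that is divisible by two in
the weight lattice is long in its component. So $2\lambda$ is the highest root of a
simple factor, and $L(\lambda)^{(1)}=L(2\lambda)$ is a composition factor of $\h$.
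By part 3 of lemma \ref{closure}, $L(\lambda)$ is moderate.
\qed

\begin{Theorem}\label{fixed}
Let a finite solvable group $\Gamma$ act on $G$ by automorphisms. Assume that
\begin{enumerate}
\item[(i)] $\Gamma$ stabilizes a Borel pair, or
\item[(ii)] the order of $\Gamma$ is prime to $p$.
\end{enumerate}
Let $H$ be the commutator subgroup of $(G^\Gamma)^\circ$. Then $(G,H)$ satisfies the
pairing criterion. In particular, $G/B$ has an $H$-canonical splitting for all pairs
in Brundan's conjecture.
\end{Theorem}

\paragraph{Proof}
Choose a subnormal series $1=\Gamma_0\subset\cdots\subset\Gamma_m=\Gamma$ with
quotients of prime order, and put $R_i=(G^{\Gamma_i})^\circ$. A generator $\theta$ of
$\Gamma_{i+1}/\Gamma_i$ acts on $R_i$, and $R_{i+1}=(R_i^\theta)^\circ$. By induction and
the facts recalled above, $R_i$ is reductive and $\theta$ stabilizes a Borel pair in
it. In case (i) this pair is $(T^{\Gamma_i})^\circ\subset(B^{\Gamma_i})^\circ$.

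Let $R_i'$ be the commutator subgroup of $R_i$. Then $R'_{i+1}$ is also the commutator
subgroup of $((R_i')^\theta)^\circ$. Either $\theta$ acts trivially on $R_i'$, or
proposition \ref{prime} applies. In both cases $(R_i',R_{i+1}')$ is a Donkin pair.
So $(G,H)$ is a Donkin pair, and we conclude by theorem \ref{main}.
A graph automorphism falls under (i), and an involution in odd characteristic falls
under (ii).
\qed

\begin{Remark}
Theorem \ref{main} reduces the recognition of Donkin pairs to that of moderate
modules, which is a problem about $H$ alone. For $H$ of type $A_1$ the answer
depends only on the weights of the module, as in example \ref{A1}. We have not
proved such a statement for general $H$.
\end{Remark}

\end{document}
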